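\documentclass[letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{An Ordinal Minimax Theorem\\ for Infinite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Brill, and Suksompong proved that the weak saddles of a finite zero-sum game are interchangeable and equivalent. We show that weak saddles exist and have both properties in every zero-sum game with compact action spaces in which each player's payoff is upper semicontinuous in his own action. Neither assumption can be dropped, even for one player. The result extends to partially ordered outcomes. We also characterize each player's side of a weak saddle separately, and determine when two games have the same set-based value.
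\end{abstract}

\noindent\textbf{JEL Classification Code:} C72

\section{Introduction}

The minimax theorem of \citet{vN28} began as a statement about matrices. Since prices, locations, and times usually range over a continuum, much of the subsequent work went into removing finiteness. This led to a standard set of assumptions: the action spaces are compact, and the payoff is upper semicontinuous in the maximizer's action and lower semicontinuous in the minimizer's action \citep{Fan53,Sion58,Mer86}.

\citet{Sha64} developed an ordinal alternative in which the players choose sets of actions instead of lotteries. A pair of sets is a \emph{generalized saddle point (GSP)} if, against the opponent's set, each player can match any of his actions with one from his own set. Inclusion-minimal GSPs are called \emph{saddles}. Shapley proved that a matrix game has exactly one saddle with respect to strict dominance. For weak dominance, uniqueness holds in tournament games and confrontation games \citep{Dut88,DL96}, but not in general. The \emph{ordinal minimax theorem} of \citet{BBS16} supplies the right substitute. The weak saddles of a matrix game are \emph{interchangeable} (the rows of one and the columns of another form a weak saddle) and \emph{equivalent} (they all induce the same subgame up to relabeling). This subgame is the set-based value of the game.

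Recently, \citet{BBS26} used this theorem to prove that finding a weak saddle is NP-hard. Related work includes a general framework for set-valued solutions \citep{DL14}, and other solution concepts for games with vector payoffs \citep{Sha59,HL18} or ordered outcomes \citep{Fis78,Roz17}. To our knowledge, however, the ordinal minimax theorem has remained confined to finite games. Its proof counts actions, adds up payoffs, and follows the cycles of maps on finite sets. None of these steps is available in an infinite game, where it is not even clear that a weak saddle exists.

In this paper, we prove the ordinal minimax theorem under the standard assumptions above, and in fact under a weaker, purely ordinal condition that allows partially ordered outcomes. Shapley's definition is left unchanged. We also obtain two statements that appear to be new even for matrices. First, the weak saddles are exactly the products of the solutions of two one-player problems, just as equilibria are the pairs of maximin and minimax strategies. Second, two games have the same set-based value if and only if each can simulate the other.

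The proof draws on ideas from outside game theory. Our simulations are the order-valued form of Dialectica or Galois--Tukey morphisms \citep{dP89,Voj93}; see \citet{BCE23} for the case of finite relations. We show that weak saddles play the role of \emph{cores} for these morphisms. For ordinary homomorphisms, cores of infinite structures have been obtained from compactness assumptions by \citet{Tay71}, \citet{Bau96}, and \citet{Bod07}, and by means of minimal closed left ideals by \citet{BKOPP}. We also adapt the argument of \citet{Num52} and \citet{Ell58} for idempotents in compact semigroups. These results do not apply as they stand, because a simulation consists of two maps that run in opposite directions and are linked only by an inequality. We therefore give a self-contained proof.

\section{Preliminaries}

Fix a partially ordered set $P$ of outcomes. A (zero-sum) \emph{game} $A=(R,C,a)$ consists of nonempty sets $R$ of rows and $C$ of columns, of any cardinality, and a function $a\colon R\times C\to P$. The row player prefers larger outcomes and the column player smaller ones. For nonempty $X\subseteq R$ and $Y\subseteq C$, restricting $a$ gives the subgame $A|_{X\times Y}$. Two games are \emph{isomorphic} if there are bijections between their rows and between their columns that preserve all outcomes. We often write $fr$ for $f(r)$ and $fh$ for $f\circ h$, and we denote identity maps by $1$.

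\paragraph{Saddles.}
Write $r\ge_Y r'$ if $a(r,y)\ge a(r',y)$ for all $y\in Y$, and $c\le_X c'$ if $a(x,c)\le a(x,c')$ for all $x\in X$. In these cases $r$ \emph{weakly dominates} $r'$ on $Y$, and $c$ weakly dominates $c'$ on $X$. A nonempty product $X\times Y$ is a \emph{weak GSP} if there are maps $\rho\colon R\to X$ and $\gamma\colon C\to Y$ with
\[
\rho r\ge_Y r \quad\text{and}\quad \gamma c\le_X c \qquad\text{for all } r\in R,\ c\in C.
\]
We call $\rho$ and $\gamma$ \emph{domination maps} and always choose them to be the identity on $X$ and on $Y$. A \emph{weak saddle} is an inclusion-minimal weak GSP. A weak saddle $X\times Y$ is \emph{internally stable}: no row of $X$ weakly dominates another row of $X$ on $Y$, since the latter could be deleted, and likewise for columns.

Strict dominance requires all the inequalities to be strict. A nonempty product is a \emph{strict GSP} if every action outside a player's set is strictly dominated, on the opponent's set, by an action inside it. A \emph{strict saddle} is an inclusion-minimal strict GSP.

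\paragraph{Compact games.}
We call $A$ \emph{compact} if $R$ and $C$ can be given compact topologies, not necessarily Hausdorff, such that for all $r_0\in R$ and $c_0\in C$ the set
\[
W(r_0,c_0)=\{(r,c)\in R\times C : a(r,c_0)\ge a(r_0,c)\}
\]
is closed. This condition uses only the order of the outcomes. Below, $\mathbb R^K$ is ordered componentwise, and $K$ is any nonempty index set. Ordinary payoffs correspond to $|K|=1$.

\begin{proposition}\label{prop:classes}
Each of the following conditions implies that $A$ is compact.
\begin{enumerate}
\item[(a)] $R$ and $C$ are finite.
\item[(b)] $P=\mathbb R^K$, the spaces $R$ and $C$ are compact, and each component $a_k(r,c)$ is upper semicontinuous in $r$ for fixed $c$ and lower semicontinuous in $c$ for fixed $r$.
\item[(c)] $P=\mathbb R^K$, a family of demands of the form $a_k(\,\cdot\,,c)\ge t$ is met by some row whenever each of its finite subfamilies is, and the same holds for columns and demands of the form $a_k(r,\,\cdot\,)\le t$.
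\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use discrete topologies. In (b), each function $(r,c)\mapsto a_k(r,c_0)-a_k(r_0,c)$ is upper semicontinuous, and $W(r_0,c_0)$ is the set on which all of them are nonnegative. In (c), give $R$ and $C$ the coarsest topologies in which the set of actions meeting any one demand is closed. These are compact by Alexander's subbase theorem, so (b) applies.
\end{proof}

In a compact game, the set $\{r: r\ge_Y r_0\}=\bigcap_{y\in Y}\{r:(r,y)\in W(r_0,y)\}$ is closed and nonempty. As $r_0$ ranges over a chain of $\ge_Y$, these sets are nested and hence have a common point. The same reasoning applies to columns, which gives the following fact.
\begin{enumerate}
\item[(C)] Every $\ge_Y$-chain of rows has an upper bound in $R$, and every $\le_X$-chain of columns has a lower bound in $C$.
\end{enumerate}

The existence of weak saddles does not follow by applying Zorn's lemma to weak GSPs. In a constant game on $[0,1]^2$, the weak GSPs $(0,1/n)^2$ have empty intersection. Nor is it enough to consider closed sets.

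\begin{example}\label{ex:nonclosed}
Let $R=[0,\frac12]\cup\{1\}$ and $C=\{c_1,c_2\}$, with $a(r,c_1)=r$ and $a(r,c_2)=\max\{1-r,\frac12\}$. A weak GSP with column set $\{c_1\}$ would contain row $1$, against which $c_2$ is better. One with column set $\{c_2\}$ would contain row $0$, against which $c_1$ is better. So both columns are needed, and then $\frac12$ is the only row that is dominated by another. The unique weak saddle of this continuous game is $(R\setminus\{\frac12\})\times C$, which is not closed.
\end{example}

\paragraph{Comparing games.}
A game $A=(R,C,a)$ \emph{simulates} a game $B=(R',C',b)$, written $A\succeq B$, if there are maps $f\colon R'\to R$ and $g\colon C\to C'$ such that
\[
a(fr,c)\ge b(r,gc)\qquad\text{for all } r\in R',\ c\in C.
\]
We call $(f,g)$ a \emph{witness}; no continuity is required. In words, the row player can translate his actions from $B$ to $A$ in such a way that each column of $A$ does him no more harm than some fixed column of $B$. If $B$ is a $1\times1$ game with outcome $p$, then $A\succeq B$ says that the row player can guarantee at least $p$, and $B\succeq A$ says that the column player can guarantee at most $p$.

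If $(f,g)$ witnesses $A\succeq B$ and $(f',g')$ witnesses $B\succeq D$, then $(ff',g'g)$ witnesses $A\succeq D$. Thus $\succeq$ is a preorder. We write $A\approx B$ if $A\succeq B\succeq A$. Isomorphic games are related in this way.

A set $X$ of rows is \emph{sufficient} if $A|_{X\times C}\succeq A$, and a set $Y$ of columns is sufficient if $A\succeq A|_{R\times Y}$. Each of these conditions restricts only one player. In a real-valued game with a saddle point, the minimal sufficient sets are the singletons of maximin rows and of minimax columns.

If $X\times Y$ is a weak GSP with domination maps $\rho$ and $\gamma$, then
\begin{equation}\label{eq:gsp}
a(\rho r,c)\ge a(\rho r,\gamma c)\ge a(r,\gamma c)\qquad\text{for all } r\in R,\ c\in C,
\end{equation}
so $X$ and $Y$ are sufficient. Moreover, $A\approx A|_{X\times Y}$. Indeed, the inclusion of $X$ together with $\gamma$ witnesses $A\succeq A|_{X\times Y}$, and $\rho$ together with the inclusion of $Y$ witnesses the converse.

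An \emph{endomorphism} of $A$ is a witness of $A\succeq A$. We call $A$ a \emph{core} if, for every endomorphism $(h,l)$, both maps are bijections and $a(hr,c)=a(r,lc)$ for all $r$ and $c$. Any game isomorphic to a core is a core.

\section{The Result}

The argument has two parts. The first three lemmas show that every compact game has a weak GSP whose subgame is a core. The fourth shows that this core behaves like a numerical value: any way for the row player to guarantee it, combined with any way for the column player to guarantee it, is a weak saddle.

In the first three lemmas, $A=(R,C,a)$ is a compact game. Give $R^R\times C^C$ the product topology, which is compact by Tychonoff's theorem. For $(f,g)\in R^R\times C^C$, let $[f,g]$ denote the function $(r,c)\mapsto a(fr,gc)$. We compare such functions pointwise and use two rules repeatedly.
\begin{description}
\item[Substitution.] If $[f,g]\ge[f',g']$, then $[fu,gv]\ge[f'u,g'v]$ for all $u\in R^R$ and $v\in C^C$.
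\item[Closedness.] For fixed $g$ and $f'$, the set of pairs $(f,g')$ with $[f,g]\ge[f',g']$ is closed.
\end{description}
The first rule is immediate. The second holds because the inequality at $(r,c)$ says that $(fr,g'c)\in W(f'r,gc)$.

The set of endomorphisms of $A$,
\[
S=\{(f,g):[f,1]\ge[1,g]\},
\]
is therefore closed and hence compact. It contains $(1,1)$ and is a semigroup under the product
\[
(f,g)(h,l)=(fh,lg).
\]
This product need not be continuous in either factor. A \emph{left ideal} of a subsemigroup $T$ is a set $L\subseteq T$ with $TL\subseteq L$, and a \emph{right ideal} is a set $J\subseteq T$ with $JT\subseteq J$. Subsemigroups and ideals are always nonempty. By compactness and Zorn's lemma, every closed subsemigroup of $S$ contains a minimal closed subsemigroup, a minimal closed left ideal, and a minimal closed right ideal. Here minimality is understood among closed sets.

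\begin{lemma}\label{lem:ideal}
Let $T$ be a closed subsemigroup of $S$.
\begin{enumerate}
\item[(a)] If $(f,g)$ and $(h,l)$ lie in a minimal closed left ideal $L$ of $T$, then $[f,1]\ge[h,k]$ for some $(s,k)\in L$.
\item[(b)] If $(f,g)$ and $(h,l)$ lie in a minimal closed right ideal $J$ of $T$, then $[s,l]\ge[1,g]$ for some $(s,k)\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $(h,l)\in L$, and let $L'$ be the set of all $(f,g)\in L$ for which the conclusion holds. It contains $(hh,ll)$, because $[hh,1]\ge[h,l]$. The set of all $((f,g),(s,k))\in L\times L$ with $[f,1]\ge[h,k]$ is closed, and $L'$ is its projection to the first factor. Projection along a compact factor is a closed map, with no separation assumption, so $L'$ is closed.

Now let $(f,g)\in L'$, with $(s,k)$ as in the conclusion, and let $(u,v)\in T$. By substitution,
\[
[uf,1]\ge[f,v]\ge[h,kv].
\]
Since $(us,kv)=(u,v)(s,k)\in L$, this shows that $(u,v)(f,g)\in L'$. Hence $L'$ is a closed left ideal of $T$, and $L'=L$.

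(b) Fix $(h,l)\in J$ and define $J'\subseteq J$ in the corresponding way. It is closed for the same reason, and it contains $(hh,ll)$ because $[h,l]\ge[1,ll]$. If $(f,g)\in J'$, with $(s,k)$ as in the conclusion, and $(u,v)\in T$, then
\[
[su,l]\ge[u,g]\ge[1,vg].
\]
Since $(su,vk)=(s,k)(u,v)\in J$, we get $(f,g)(u,v)\in J'$. Hence $J'=J$.
\end{proof}

The next lemma is an Ellis--Numakura argument with inequalities in place of equations.

\begin{lemma}\label{lem:idem}
Every closed subsemigroup of $S$ contains a pair $(f,g)$ such that $f(R)\times g(C)$ is a weak GSP.
\end{lemma}

\begin{proof}
Pass to a minimal closed subsemigroup $T$ and fix any $(f,g)\in T$. Since ideals are subsemigroups, $T$ is both a minimal closed left ideal and a minimal closed right ideal of itself. By Lemma~\ref{lem:ideal} with $(h,l)=(f,g)$, the closed sets
\[
T_1=\{(s,k)\in T:[f,1]\ge[f,k]\}\quad\text{and}\quad T_2=\{(s,k)\in T:[s,g]\ge[1,g]\}
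\]
are nonempty. If $(s,k)$ and $(s',k')$ both lie in $T_1$, then $[f,1]\ge[f,k]\ge[f,k'k]$. If both lie in $T_2$, then $[ss',g]\ge[s',g]\ge[1,g]$. So $T_1$ and $T_2$ are subsemigroups, and both equal $T$. In particular, both contain $(f,g)$, that is,
\[
[f,1]\ge[f,g]\ge[1,g].
\]
The first inequality says that $gc\le_{f(R)}c$ for all $c$. The second says that $fr\ge_{g(C)}r$ for all $r$.
\end{proof}

\begin{lemma}\label{lem:core}
The game $A$ has a weak GSP $X\times Y$ such that $A|_{X\times Y}$ is a core.
\end{lemma}

\begin{proof}
We construct $X\times Y$ and show that every endomorphism of its subgame can be undone up to dominance. We then rule out dominance within the subgame, which yields true inverses.

\emph{Step 1: Construction.}
Let $L$ be a minimal closed left ideal and $J$ a minimal closed right ideal of $S$. The set $L\cap J$ contains $JL$, so it is nonempty and thus a closed subsemigroup. Choose $(f,g)\in L\cap J$ as in Lemma~\ref{lem:idem}. Let $X$ consist of one representative from each class of rows in $f(R)$ that agree on $g(C)$. Let $Y$ consist of one representative from each class of columns in $g(C)$ that agree on $f(R)$. Then $X\times Y$ is still a weak GSP. Let $\rho$ and $\gamma$ be domination maps for it, and put $V=A|_{X\times Y}$.

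Two distinct rows of $X$ differ at some column of $g(C)$, and hence also at its representative in $Y$. So $\ge_Y$ is a partial order on $X$. Likewise, $\le_X$ is a partial order on $Y$.

\emph{Step 2: For every endomorphism $(h,l)$ of $V$, there are maps $\kappa\colon Y\to Y$ and $\sigma\colon X\to X$ such that, for all $x\in X$ and $y\in Y$,}
\begin{gather}
a(x,y)\ge a(hx,\kappa y)\ge a(x,l\kappa y),\label{eq:left}\\
a(h\sigma x,y)\ge a(\sigma x,ly)\ge a(x,y).\label{eq:right}
\end{gather}
The second inequality of \eqref{eq:left} and the first of \eqref{eq:right} hold for any $\kappa$ and $\sigma$, since $(h,l)$ is an endomorphism. For the other two, note that $e=(h\rho,l\gamma)$ belongs to $S$, because
\[
a(h\rho r,c)\ge a(h\rho r,\gamma c)\ge a(\rho r,l\gamma c)\ge a(r,l\gamma c).
\]

The product $e\,(f,g)$ lies in $L$ and has first component $h\rho f$. Lemma~\ref{lem:ideal}(a) gives a map $k$ with $[f,1]\ge[h\rho f,k]$. Every $x\in X$ lies in $f(R)$ and is fixed by $\rho$, so
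\[
a(x,y)\ge a(hx,ky)\ge a(hx,\gamma ky).
\]
Take $\kappa=\gamma k|_Y$. Similarly, $(f,g)\,e$ lies in $J$ and has second component $l\gamma g$. Lemma~\ref{lem:ideal}(b) gives a map $s$ with $[s,l\gamma g]\ge[1,g]$. Every $y\in Y$ lies in $g(C)$ and is fixed by $\gamma$, so
\[
a(\rho sx,ly)\ge a(sx,ly)\ge a(x,y).
\]
Take $\sigma=\rho s|_X$.

\emph{Step 3: No action of $V$ weakly dominates another.}
By (C), each $\ge_Y$-chain in $X$ has an upper bound $r\in R$, and hence the upper bound $\rho r\in X$. By Zorn's lemma, we can choose for each $x\in X$ a maximal element $hx$ of $X$ with $hx\ge_Y x$. In the same way, choose for each $y\in Y$ a minimal element $ly$ of $Y$ with $ly\le_X y$. Both $(h,1)$ and $(1,l)$ are endomorphisms of $V$.

Applied to $(h,1)$, inequality \eqref{eq:left} reads $a(x,y)\ge a(hx,\kappa y)\ge a(x,\kappa y)$. In particular, $\kappa y\le_X y$. If $y$ is minimal, then $\kappa y=y$, and so $a(hx,y)=a(x,y)$ for all $x$.

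Applied to $(1,l)$, inequality \eqref{eq:right} reads $a(\sigma x,y)\ge a(\sigma x,ly)\ge a(x,y)$. If $x$ is maximal, then $\sigma x=x$, and so $a(x,ly)=a(x,y)$ for all $y$.

For arbitrary $x$ and $y$, the row $hx$ is maximal and the column $ly$ is minimal. Therefore
\[
a(hx,y)=a(hx,ly)=a(x,ly)\le a(x,y)\le a(hx,y).
\]
All these outcomes are thus equal. Since $V$ has no duplicate actions, $h=1$ and $l=1$. So every row of $X$ is maximal and every column of $Y$ is minimal, as claimed.

\emph{Step 4: $V$ is a core.}
Let $(h,l)$ be any endomorphism of $V$, and take $\kappa$ and $\sigma$ from Step~2. Then $l\kappa y\le_X y$ and $h\sigma x\ge_Y x$ for all $x$ and $y$, so Step~3 gives $l\kappa=1$ and $h\sigma=1$. Hence $h$ and $l$ are surjective, and \eqref{eq:left} and \eqref{eq:right} become
\[
a(hx,\kappa y)=a(x,y)=a(\sigma x,ly).
\]
As $V$ has no duplicate actions, the first equation shows that $h$ is injective and the second that $l$ is injective. Thus $\kappa=l^{-1}$, and replacing $y$ by $ly$ in the first equation gives $a(hx,y)=a(x,ly)$.
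\end{proof}

The last lemma needs no compactness.

\begin{lemma}\label{lem:guarantee}
Let $A=(R,C,a)$ be any game and $V=(X,Y,v)$ a core. If $(f,g)$ witnesses $A\succeq V$ and $(f',g')$ witnesses $V\succeq A$, then $f(X)\times g'(Y)$ is a weak saddle of $A$ whose subgame is isomorphic to $V$.
\end{lemma}

\begin{proof}
Put $h=f'f$ and $l=gg'$. For all $x\in X$ and $y\in Y$,
\begin{equation}\label{eq:sandwich}
v(hx,y)\ge a(fx,g'y)\ge v(x,ly).
\end{equation}
So $(h,l)$ is an endomorphism of the core $V$. It follows that $h$ and $l$ are bijections and that both inequalities in \eqref{eq:sandwich} are equalities. In particular, $f$ and $g'$ are injective, and the maps $fh^{-1}$ and $g'$ form an isomorphism from $V$ to $A|_{f(X)\times g'(Y)}$.

Given a row $r\in R$, let $x=h^{-1}f'r$. Then, for all $y\in Y$,
\[
a(r,g'y)\le v(f'r,y)=v(hx,y)=a(fx,g'y).
\]
Given a column $c\in C$, let $y=l^{-1}gc$. Then, for all $x\in X$,
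\[
a(fx,c)\ge v(x,gc)=v(x,ly)=a(fx,g'y).
\]
Hence $f(X)\times g'(Y)$ is a weak GSP.

Finally, consider any weak GSP contained in $f(X)\times g'(Y)$. By \eqref{eq:gsp}, its domination maps restrict to an endomorphism of the core $A|_{f(X)\times g'(Y)}$. They therefore map onto $f(X)$ and $g'(Y)$, so the containment is not proper.
\end{proof}

Combining the lemmas yields our main result.

\begin{theorem}\label{thm:main}
Every compact game $A$ has the following properties.
\begin{enumerate}
\item[(i)] Every weak GSP contains a weak saddle. In particular, $A$ has a weak saddle (existence).
\item[(ii)] If $R_1\times C_1$ and $R_2\times C_2$ are weak saddles, then so are $R_1\times C_2$ and $R_2\times C_1$ (interchangeability).
\item[(iii)] The subgames of all weak saddles are isomorphic to one game $V$, which is a core (equivalence).
\item[(iv)] A product $R'\times C'$ is a weak saddle if and only if $R'$ is an inclusion-minimal sufficient set of rows and $C'$ is an inclusion-minimal sufficient set of columns (separation).
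\item[(v)] A game $B$, compact or not, satisfies $B\approx A$ if and only if it has a weak saddle whose subgame is isomorphic to $V$. In that case, (i)--(iv) also hold for $B$ (completeness).
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:core} provides a core $V=(X,Y,v)$ with $A\approx V$. This is the only use of compactness. Define the nonempty families
\[
\mathcal R=\{f(X):(f,g)\text{ witnesses }A\succeq V\},\qquad
\mathcal C=\{g'(Y):(f',g')\text{ witnesses }V\succeq A\}.
\]
By Lemma~\ref{lem:guarantee}, the product of any member of $\mathcal R$ with any member of $\mathcal C$ is a weak saddle whose subgame is isomorphic to $V$.

If $R'$ is a sufficient set of rows, then $A|_{R'\times C}\succeq A\succeq V$. A witness $(f,g)$ of $A|_{R'\times C}\succeq V$ is also a witness of $A\succeq V$, and it has $f(X)\subseteq R'$. So every sufficient set of rows contains a member of $\mathcal R$. Likewise, if $C'$ is a sufficient set of columns, then $V\succeq A\succeq A|_{R\times C'}$, and so $C'$ contains a member of $\mathcal C$.

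Both sides of a weak GSP are sufficient. Hence every weak GSP contains the product of a member of $\mathcal R$ and a member of $\mathcal C$, which proves (i). By minimality, the weak saddles are exactly these products. This proves (ii) and (iii).

The members of $\mathcal R$ are sufficient, being row sets of weak GSPs. None of them properly contains another, because their products with a fixed member of $\mathcal C$ are all weak saddles. Since every sufficient set of rows contains one of them, they are exactly the minimal sufficient sets of rows. The same holds for $\mathcal C$, and (iv) follows.

For (v), if $B$ has a weak saddle whose subgame is isomorphic to $V$, then $B\approx V\approx A$. Conversely, if $B\approx A$, then $B\approx V$, and the whole argument above applies to $B$ with the same core $V$.
\end{proof}

For finite games with real payoffs, interchangeability and equivalence are the theorem of \citet{BBS16}. Following their terminology, we call the isomorphism class of $V$ the \emph{set-based value} of $A$. By (v), the preorder $\succeq$ is antisymmetric on set-based values, so these values are partially ordered. Since $A\approx V$, we have $A\succeq B$ for compact games if and only if the value of $A$ is at least that of $B$. In particular, among compact games the value weakly increases when outcomes are raised, rows are added, or columns are deleted.

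\section{Consequences and Remarks}

\citet{BBS16} derived two earlier uniqueness results for finite games from their theorem, one due to \citet{Sha64} and one due to \citet{DL96}. Theorem~\ref{thm:main} allows us to adapt their derivations and extend both results to compact games.

\begin{corollary}
Every compact game has exactly one strict saddle, and this strict saddle contains all weak saddles.
\end{corollary}

\begin{proof}
Let $R_1\times C_1$ be a strict GSP and $X\times Y$ a weak saddle. By (i), $R_1\times C_1$ contains a weak saddle $X_1\times Y_1$. By (ii), $X\times Y_1$ is a weak saddle. Suppose that $x\in X\setminus R_1$. Then some $r\in R_1$ strictly dominates $x$ on $Y_1$, and some $x'\in X$ weakly dominates $r$ on $Y_1$. So $x'$ strictly dominates $x$ on $Y_1$, contrary to internal stability. Hence $X\subseteq R_1$, and similarly $Y\subseteq C_1$.

The intersection $R^*\times C^*$ of all strict GSPs therefore contains every weak saddle and is nonempty. It remains to show that it is a strict GSP. A row $r\notin R^*$ lies outside some strict GSP, so it is strictly dominated on $C^*$ by some row $r'$. By (C) and Zorn's lemma, there is a row $r^*\ge_{C^*}r'$ that no row strictly dominates on $C^*$. This row belongs to every strict GSP, hence to $R^*$, and it strictly dominates $r$ on $C^*$. Columns are treated in the same way.
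\end{proof}

A real-valued game is a \emph{confrontation game} if $R=C$, $a(r,c)=-a(c,r)$ for all $r$ and $c$, and $a(r,c)\ne0$ whenever $r\ne c$.

\begin{corollary}
Every compact confrontation game has exactly one weak saddle.
\end{corollary}

\begin{proof}
By (i), there is a weak saddle $X\times Y$. By skew-symmetry, $Y\times X$ is one too, and by (ii), so is $X\times X$. The subgame on $X\times X$ has a zero in every row and every column. By (iii), this is true of every weak saddle, so every weak saddle has equal row and column sets. If $Z\times Z$ is a weak saddle, then so is $X\times Z$, and hence $Z=X$.
\end{proof}

In view of Example~\ref{ex:nonclosed}, one may prefer to work with closed sets. Call a weak GSP a \emph{closed saddle} if it is minimal among the closed weak GSPs.

\begin{corollary}
Let $R$ and $C$ be compact and let $a\colon R\times C\to\mathbb R^K$ be separately continuous. Then closed saddles exist and are interchangeable, and each of them is the closure of a weak saddle.
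\end{corollary}

\begin{proof}
Let $X_\alpha\times Y_\alpha$ be a chain of closed weak GSPs. Its intersection $X\times Y$ is nonempty by compactness. For each row $r$, the sets $\{x\in X_\alpha:x\ge_Y r\}$ are nonempty, closed, and nested, so they have a common point. The same holds for columns. Thus $X\times Y$ is a weak GSP, and Zorn's lemma gives a closed saddle.

By separate continuity, weak dominance on a set extends to its closure, so the closure of a weak GSP is a weak GSP. A closed saddle therefore equals the closure of any weak saddle inside it, and there is one by (i).

Now let $R_i\times C_i$, for $i=1,2$, be closed saddles containing weak saddles $X_i\times Y_i$. Then $R_1\times C_2$ is the closure of the weak saddle $X_1\times Y_2$, so it is a closed weak GSP. Let $R'\times C'$ be a closed weak GSP inside it, and let $X'\times Y'\subseteq R'\times C'$ be a weak saddle. The closure of the weak saddle $X'\times Y_1$ is a closed weak GSP contained in $R'\times C_1\subseteq R_1\times C_1$. Hence $R'=R_1$. Considering $X_2\times Y'$ gives $C'=C_2$ in the same way.
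\end{proof}

Cardinal minimax theorems survive some weakening of the standard assumptions. \citet{Fan53} needs only one compact action space, and \citet{Gli50} needs only joint upper semicontinuity on compact metric spaces. Neither weakening is possible here.

\begin{proposition}
In each of the following classes, there is a game with countable action sets and payoffs in $[0,2]$ that has two weak saddles which are neither interchangeable nor equivalent.
\begin{enumerate}
\item[(a)] $R$ is compact metric, $C$ is discrete, and $a$ is jointly continuous.
\item[(b)] $R$ and $C$ are compact metric, and $a$ is continuous in $r$ and jointly upper semicontinuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a strictly decreasing function $w\colon\mathbb Z\to(1,2)$. Take the even integers as rows and the odd integers as columns. Let $a(r,c)=w(\min\{r,c\})$ if $|r-c|=1$, and $a(r,c)=0$ otherwise. Write $Z_i=i+4\mathbb Z$.

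On $Z_1$, the rows $4n$ and $4n+2$ are nonzero only at column $4n+1$, where they yield $w(4n)$ and $w(4n+1)$. So the first dominates the second. On $Z_0$, the columns $4n+1$ and $4n-1$ are nonzero only at row $4n$, where they yield $w(4n)$ and $w(4n-1)$. Again the first dominates the second. Hence $Z_0\times Z_1$ is a weak GSP.

Let $X\times Y\subseteq Z_0\times Z_1$ be a weak GSP. If $4n+1\in Y$, then $4n\in X$, since no other row of $Z_0$ is positive at this column. At row $4n$, column $4n+1$ is worse for the column player than every other column of $Z_1$, so it dominates none of them. It follows that $Y=Z_1$ and then $X=Z_0$. Thus $Z_0\times Z_1$ is a weak saddle. Shifting all indices by $2$ shows that $Z_2\times Z_3$ is one as well.

The payoff $w(0)$ occurs in the first saddle but not in the second, so they are not equivalent. Moreover, $Z_0\times Z_3$ is not a weak GSP: against column $3$, row $2$ yields $w(2)$, while the rows of $Z_0$ yield at most $w(3)$.

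For (a), add a row $\infty$ with constant payoff $0$, and let $R$ be the one-point compactification of the even integers. Each column has only two nonzero entries, so $a$ is continuous. For (b), add in addition a column $\infty$ with payoff $2$ against every row, and compactify $C$ in the same way. Then $a$ is continuous in $r$. It is jointly upper semicontinuous because it is continuous off the new column and takes its maximum value on that column. The added actions are weakly dominated by all original ones, so the conclusions above are unaffected.
\end{proof}

Three remarks on the scope of the theorem close the paper.

\begin{remark}
Theorem~\ref{thm:main} covers players who randomize but do not maximize expected utility. In the mixed extension of a finite game, compare lotteries by first-order stochastic dominance, as in \citet{Fis78}. This amounts to recording the probability of each upward closed set of outcomes. These probabilities are continuous in the strategies, so Proposition~\ref{prop:classes}(b) applies, and the mixed extension has a unique set-based value.
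\end{remark}

\begin{remark}
By (v), statements (i)--(iv) hold in any game that has a weak GSP whose subgame is compact. For instance, if an arbitrary infinite game has one finite weak saddle, then all of its weak saddles are finite, interchangeable, and equivalent. Some assumption is needed even for existence. With a single column, $R=[0,1)$, and $a(r,c)=r$, the row sets of weak GSPs are the sets with supremum $1$, and none of these is minimal.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{lem:core} uses the axiom of choice, and we make no claim about the measurability of weak saddles or of the isomorphisms between them. Even for matrices, there is no polynomial-time construction unless $\mathrm P=\mathrm{NP}$ \citep{BBS26}.
\end{remark}

\end{document}
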